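\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title[Entropy of determinantal processes]{Subadditivity of the entropy of determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Determinantal processes, Entropy, Couplings, Lorentzian polynomials, Fischer's inequality}

\begin{abstract}
We show that the determinantal process with kernel $K+L$ has no more entropy than the superposition of two independent processes with kernels $K$ and $L$. In particular, the entropy is subadditive in the kernel, as a positive answer to Lyons' question on disjoint union couplings would require. The R\'enyi entropy is subadditive exactly for orders at most one. The coupling question itself is not settled.
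\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to compare the entropies of the determinantal processes with kernels $K$, $L$ and $K+L$. The intensity of the third process is the sum of the other two, and one would like to know how far it behaves as their union.

In \cite[Question 10.1]{Ly03}, Lyons asks whether, for projections onto orthogonal subspaces, the first two processes can be realized as disjoint random sets whose union is the third. Such a coupling would make the Shannon entropy a subadditive function of the kernel. Here we prove this subadditivity for all positive contractions, in a stronger form where the comparison is with the independent superposition. To our knowledge, it was previously available only up to a constant factor. The proof averages over a reflection and uses the log-concavity of certain polynomials studied in \cite{ALOV24,BH20}.

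This falls short of answering Lyons' question. It establishes the consequence for entropy in full generality, but it does not produce a coupling.

\subsection{Entropy}

For a random variable $X$ taking finitely many values with probabilities $p_i>0$, the R\'enyi entropy of order $\alpha\ge 0$, $\alpha\neq 1$, is
$$H_\alpha(X)=\frac{1}{1-\alpha}\log\sum_i p_i^\alpha .$$
Its limit as $\alpha\to1$ is the Shannon entropy $H(X)=H_1(X)=-\sum_i p_i\log p_i$. These entropies are additive for independent pairs, and they do not increase when $X$ is replaced by a function of $X$.

We write $\N=\{0,1,2,\dots\}$. For a finite set $E$ and $\kappa\in\N^E$ we use the multi-index notation $|\kappa|$, $\kappa!$ and $z^\kappa$. Subsets of $E$ are identified with their indicator vectors, so the superposition $X+Y$ of two random sets takes values in $\{0,1,2\}^E$.

\subsection{Determinantal processes}

The facts recalled here can be found in \cite{Ly03,Ly14}.

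\begin{definition}
A kernel on a finite set $E$ is a Hermitian matrix $K$ indexed by $E$ with $0\le K\le I$. A random subset $X$ of $E$ is determinantal with kernel $K$ if
$$\mathbb{P}(T\subset X)=\det (K(x,y))_{x,y\in T},\qquad T\subset E.$$
We denote its law by $\PP^K$ and its entropies by $H_\alpha(K)$.
\end{definition}

Every kernel defines such a process, and its generating polynomial is
$$\sum_{S\subset E}\PP^K(S)z^S=\det\bigl(I+K(Z-I)\bigr),$$
where $Z$ is the diagonal matrix with entries $z_x$. The complement of $X$ is determinantal with kernel $I-K$, and so $H_\alpha(I-K)=H_\alpha(K)$.

Suppose that $K=VV^*$, where $V$ has $r$ columns and rows $v_x^*$, $x\in E$. The identity $\det(I+MN)=\det(I+NM)$ gives
\begin{equation}\label{generating}
\sum_{S\subset E}\PP^K(S)z^S=\det\Bigl(I+\sum_{x\in E}(z_x-1)v_xv_x^*\Bigr).
\end{equation}
Moreover $\sum_x v_xv_x^*=V^*V\le I$, because $V^*V$ and $K$ have the same nonzero eigenvalues.

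\subsubsection{Stationary processes}

A measurable function $f:\T^d\to[0,1]$ defines a stationary determinantal process on $\Z^d$ with kernel $\hat f(x-y)$, see \cite{LS03}. If $K_{f,N}$ is the restriction of this kernel to $\{1,\dots,N\}^d$, the entropy of the process is
$$h(f)=\lim_{N\to\infty}N^{-d}H(K_{f,N}).$$

\subsubsection{An example}\label{example}

Let $E=\{0,1,\dots,N\}$, let $e$ be the indicator vector of $\{0\}$ and let $u=N^{-1/2}(0,1,\dots,1)$. Take for $K$ and $L$ the projections onto the orthogonal unit vectors $(e+u)/\sqrt2$ and $(e-u)/\sqrt2$. Each of the two processes has a single point, which is $0$ with probability $1/2$ and is otherwise uniform in $\{1,\dots,N\}$. Since $K+L=ee^*+uu^*$, the third process is $\{0,j\}$ with $j$ uniform in $\{1,\dots,N\}$. Hence $H_\alpha(K+L)=\log N$ for every $\alpha$, while
$$H(K)=H(L)=\tfrac12\log N+\log2,$$
and
$$H_\alpha(K)=H_\alpha(L)\le\frac{\alpha}{\alpha-1}\log 2,\qquad \alpha>1.$$

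\subsection{Some known results about couplings and entropy}

Let $K$, $L$ and $K+L$ be kernels. Then $\PP^{K+L}$ stochastically dominates $\PP^K$. This was proved in \cite{Ly03} for commuting kernels and in \cite{BBL09} in general. Thus there are random sets $X\subset W$ with laws $\PP^K$ and $\PP^{K+L}$. Lyons' question is whether one can also arrange that $W\setminus X$ has law $\PP^L$. For projections, the case where $L$ has rank one is treated in \cite[Section 10]{Ly03}.

In any such coupling $W\setminus X$ contains $x$ with probability $L(x,x)$. With $b(t)=-t\log t-(1-t)\log(1-t)$, it follows that
\begin{equation}\label{old}
H(K+L)\le H(K)+\sum_{x\in E} b(L(x,x)).
\end{equation}
The last sum is at least $H(L)$. By the entropy estimate for log-concave generating polynomials in \cite{AOV21}, applied to the process and to its complement, it is at most $2H(L)$. The known results therefore give
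$$H(K+L)\le H(K)+2H(L).$$

A different property, the concavity of the entropy as a function of the kernel, was conjectured in \cite{Ly03,LS03}. We neither use it nor prove it. Concavity results for a single counting variable, related to Proposition \ref{concavity} below, are due to Yu and Johnson \cite{YJ09} and to Hillion and Johnson \cite{HJ17}.

\section{Entropy inequalities}

The following is the main result.

\begin{theorem}\label{main}
Let $K,L\ge0$ be Hermitian matrices indexed by a finite set $E$, with $K+L\le I$. Let $X$ and $Y$ be independent, with laws $\PP^K$ and $\PP^L$. Then, for $0\le\alpha\le1$,
\begin{equation}\label{renyi}
H_\alpha(K+L)\le H_\alpha(X+Y)\le H_\alpha(K)+H_\alpha(L).
\end{equation}
For the Shannon entropy one has, more precisely,
\begin{equation}\label{shannon}
H(K+L)+(\log2)\sum_{x\in E}K(x,x)L(x,x)\le H(X+Y).
\end{equation}
\end{theorem}

\begin{remark}\label{sharp}
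By the example in Section \ref{example}, subadditivity fails for every $\alpha>1$, even with a multiplicative constant.

Inequality (\ref{shannon}) shows that $H(K+L)=H(K)+H(L)$ forces $K(x,x)L(x,x)=0$ for all $x$. Conversely, under this condition $K$ and $L$ are supported on disjoint parts of $E$, and equality holds.

Applying (\ref{renyi}) also to $I-K=(I-K-L)+L$ we get
$$|H_\alpha(K+L)-H_\alpha(K)|\le H_\alpha(L),\qquad 0\le\alpha\le 1.$$
\end{remark}

The proof relies on one external result. Given $0<\alpha\le1$ and a homogeneous polynomial with nonnegative coefficients
$$p(z)=\sum_{|\kappa|=n}c_\kappa\frac{z^\kappa}{\kappa!},\qquad\text{define}\qquad R_\alpha p(z)=\sum_{|\kappa|=n}c_\kappa^\alpha\frac{z^\kappa}{\kappa!}.$$

\begin{theorem}[Br\"and\'en--Huh]\label{BH}
Let $M_1,\dots,M_k$ be positive semidefinite Hermitian $n\times n$ matrices and let $p(z)=\det(\sum_j z_jM_j)$. Then $p$ has nonnegative coefficients and, for $0<\alpha\le 1$ and $z,z'\in[0,\infty)^k$,
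$$R_\alpha p\Bigl(\frac{z+z'}{2}\Bigr)\ge\sqrt{R_\alpha p(z)\,R_\alpha p(z')}.$$
\end{theorem}

Indeed, such a determinant is either zero or a stable polynomial with nonnegative coefficients \cite{BBL09}, and therefore it is Lorentzian \cite[Proposition 2.2]{BH20}. The operation $R_\alpha$ preserves Lorentzian polynomials \cite[Proposition 3.25]{BH20}, and these are log-concave on the positive orthant \cite[Theorem 2.30]{BH20}. The inequality extends to the closed orthant by continuity. For multiaffine polynomials, the statement about $R_\alpha$ is due to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV24}.

We first transfer the log-concavity from the variables to the matrices.

\begin{proposition}\label{concavity}
Fix $0<\alpha\le1$, a finite set $J$ and weights $w=(w_j)_{j\in J}$ with $w_j>0$. For a family $A=(A_j)_{j\in J}$ of positive semidefinite $n\times n$ matrices, put
$$p_A(z)=\det\Bigl(\sum_{j\in J}z_jA_j\Bigr),\qquad \Phi(A)=R_\alpha p_A(w).$$
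Then, for any two such families,
$$\Phi\Bigl(\frac{A+B}{2}\Bigr)\ge\sqrt{\Phi(A)\Phi(B)}.$$
\end{proposition}

\begin{proof}
Consider the mixed discriminant, normalized as
$$D(M_1,\dots,M_n)=\frac{\partial^n}{\partial t_1\cdots\partial t_n}\det(t_1M_1+\dots+t_nM_n).$$
It is symmetric and multilinear, and it is nonnegative on positive semidefinite matrices. If each $j$ occurs $\kappa_j$ times in the sequence $(j_1,\dots,j_n)$, then $\partial^\kappa p_A=D(A_{j_1},\dots,A_{j_n})$. There are $n!/\kappa!$ such sequences, so
\begin{equation}\label{ordered}
\Phi(A)=\frac1{n!}\sum_{j_1,\dots,j_n\in J}w_{j_1}\cdots w_{j_n}\,D(A_{j_1},\dots,A_{j_n})^\alpha .
\end{equation}

Now double the variables and set
$$q(z,z')=\det\Bigl(\sum_{j\in J}z_jA_j+\sum_{j\in J}z'_jB_j\Bigr).$$
Then $R_\alpha q(w,0)=\Phi(A)$ and $R_\alpha q(0,w)=\Phi(B)$, and Theorem \ref{BH} gives
$$\sqrt{\Phi(A)\Phi(B)}\le R_\alpha q(w/2,w/2).$$
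Write $M^0_j=A_j$ and $M^1_j=B_j$. By (\ref{ordered}) for the doubled family, the right hand side equals
$$\frac1{n!}\sum_{j_1,\dots,j_n\in J}w_{j_1}\cdots w_{j_n}\;\frac{1}{2^n}\sum_{\varepsilon\in\{0,1\}^n}D\bigl(M^{\varepsilon_1}_{j_1},\dots,M^{\varepsilon_n}_{j_n}\bigr)^\alpha .$$
Since $t^\alpha$ is concave and $D$ is multilinear, the average over $\varepsilon$ is at most
$$D\Bigl(\frac{A_{j_1}+B_{j_1}}2,\dots,\frac{A_{j_n}+B_{j_n}}2\Bigr)^\alpha .$$
A last application of (\ref{ordered}) finishes the proof.
\end{proof}

Next we apply this with $B$ a reflection of $A$, and we remove the homogeneity.

\begin{proposition}\label{pinching}
Let
$$A_x=\begin{pmatrix}A'_x&G_x\\ G_x^*&A''_x\end{pmatrix},\qquad x\in E,$$
be positive semidefinite $r\times r$ matrices, all with the same block sizes, such that $\sum_x A_x\le I$. Define $P(\kappa)$ and $Q(\kappa)$, for $\kappa\in\N^E$, by
\begin{align*}
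\sum_\kappa P(\kappa)z^\kappa&=\det\Bigl(I+\sum_x(z_x-1)A_x\Bigr),\\
\sum_\kappa Q(\kappa)z^\kappa&=\det\Bigl(I+\sum_x(z_x-1)A'_x\Bigr)\det\Bigl(I+\sum_x(z_x-1)A''_x\Bigr).
\end{align*}
Then $P$ and $Q$ are probability distributions,
\begin{equation}\label{power}
\sum_\kappa (\kappa!)^{\alpha-1}P(\kappa)^\alpha\le\sum_\kappa(\kappa!)^{\alpha-1}Q(\kappa)^\alpha,\qquad 0<\alpha\le1,
\end{equation}
and
\begin{equation}\label{logarithm}
\sum_\kappa P(\kappa)\log\bigl(\kappa!\,P(\kappa)\bigr)\ge\sum_\kappa Q(\kappa)\log\bigl(\kappa!\,Q(\kappa)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $n\ge r$ and enlarge each $A_x$ to an $n\times n$ matrix by adding zero rows and columns. Add a new index $o$, put $J=E\cup\{o\}$ and
$$A_o=I_n-\sum_{x\in E}A_x\ge 0.$$
At $z_o=1$ the polynomial $p_A$ reduces to the determinant defining $P$. As $p_A$ is homogeneous of degree $n$,
$$p_A(z_o,z)=\sum_\kappa P(\kappa)\,z^\kappa z_o^{\,n-|\kappa|}.$$

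Let $\sigma$ be the diagonal $n\times n$ matrix with entries $-1$ on the second block and $1$ elsewhere, and let $B_j=\sigma A_j\sigma$ for $j\in J$. Then $p_B=p_A$. The matrix $C_j=(A_j+B_j)/2$ is obtained from $A_j$ by deleting the off-diagonal blocks, and hence
$$p_C(z_o,z)=\sum_\kappa Q(\kappa)\,z^\kappa z_o^{\,n-|\kappa|}.$$
Both polynomials have nonnegative coefficients and take the value $1$ when all the variables equal $1$. So $P$ and $Q$ are probability distributions, supported in $\{|\kappa|\le r\}$.

Proposition \ref{concavity} gives $\Phi(A)\le\Phi(C)$ for any weights. We choose $w_o=1$ and $w_x=n^{\alpha-1}$ for $x\in E$. Then
$$\frac{\Phi(A)}{(n!)^{\alpha-1}}=\sum_\kappa(\kappa!)^{\alpha-1}P(\kappa)^\alpha\left(\frac{(n-|\kappa|)!\,n^{|\kappa|}}{n!}\right)^{\alpha-1},$$
and the same formula holds with $C$ and $Q$ in place of $A$ and $P$. The distributions $P$ and $Q$ do not depend on $n$, and $(n-k)!\,n^k/n!\to1$ for each fixed $k$. Letting $n\to\infty$ we obtain (\ref{power}).

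Both sides of (\ref{power}) equal $1$ at $\alpha=1$. Therefore the derivative in $\alpha$ of the left hand side at that point is at least the derivative of the right hand side, which is (\ref{logarithm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the matrix $V=[K^{1/2},L^{1/2}]$, with rows $v_x^*$, and let $A_x=v_xv_x^*$, split into blocks according to the two groups of columns of $V$. Since $VV^*=K+L\le I$, we have $\sum_xA_x\le I$. By (\ref{generating}), applied to $V$, to $K^{1/2}$ and to $L^{1/2}$, the distribution $P$ in Proposition \ref{pinching} is $\PP^{K+L}$ and $Q$ is the law of $X+Y$.

On the support of $P$ we have $\kappa!=1$, and $(\kappa!)^{\alpha-1}\le1$ always. Thus (\ref{power}) gives
$$\sum_\kappa P(\kappa)^\alpha\le\sum_\kappa Q(\kappa)^\alpha .$$
This is the first inequality in (\ref{renyi}) for $0<\alpha<1$, and the cases $\alpha=0,1$ follow by taking limits. The second inequality holds because $X+Y$ is a function of the independent pair $(X,Y)$.

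Finally, for $\kappa=X+Y$ we have $\kappa!=2^{\#(X\cap Y)}$, so
$$\sum_\kappa Q(\kappa)\log\kappa!=(\log2)\sum_{x\in E}K(x,x)L(x,x),$$
and (\ref{logarithm}) becomes (\ref{shannon}).
\end{proof}

\subsection{Stationary and continuous processes}

The inequalities above contain no constant depending on the size of $E$, so they pass to infinite systems.

\begin{proposition}
Let $f,g:\T^d\to[0,1]$ be measurable, with $f+g\le1$. Then
$$h(f+g)\le h(f)+h(g)-(\log2)\,\hat f(0)\,\hat g(0),$$
and $|h(f+g)-h(f)|\le h(g)$.
\end{proposition}

\begin{proof}
We have $K_{f+g,N}=K_{f,N}+K_{g,N}$, and the diagonal entries of the two summands are $\hat f(0)$ and $\hat g(0)$. Apply Theorem \ref{main} and Remark \ref{sharp}, divide by $N^d$ and let $N\to\infty$.
\end{proof}

On a continuous space the entropy is measured relative to a Poisson process, and the result says that the superposition is the closer of the two to it. We write $\operatorname{KL}(\cdot\,\|\,\cdot)$ for the relative entropy between the laws of two processes.

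\begin{proposition}
Let $\mu$ be a finite Borel measure on a compact metric space $\Omega$, and let $\Pi$ be the Poisson process with intensity $\mu$. Let $K,L\ge0$ be finite rank operators on $L^2(\mu)$ with $K+L\le I$. Let $X$, $Y$ and $W$ be determinantal with kernels $K$, $L$ and $K+L$, with $X$ and $Y$ independent. Then
$$\operatorname{KL}(X+Y\,\|\,\Pi)\le\operatorname{KL}(W\,\|\,\Pi).$$
\end{proposition}

\begin{proof}
Write $K=V_1V_1^*$ and $L=V_2V_2^*$ with $V_i:\C^{r_i}\to L^2(\mu)$, and let $V=[V_1,V_2]$. Take a finite Borel partition of $\Omega$, let $\Omega_1,\dots,\Omega_m$ be its cells of positive measure, and put $A_j=V^*\chi_{\Omega_j}V$. The vector counting the points of $W$ in these cells has generating function
$$\det\Bigl(I+\sum_j(z_j-1)\chi_{\Omega_j}VV^*\Bigr)=\det\Bigl(I+\sum_j(z_j-1)A_j\Bigr).$$
Its law is therefore the distribution $P$ of Proposition \ref{pinching}, and in the same way $Q$ is the law of the counts of $X+Y$.

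The relative entropy of $P$ with respect to the law of the counts of $\Pi$ is
$$\sum_\kappa P(\kappa)\log\bigl(\kappa!\,P(\kappa)\bigr)-\sum_j\operatorname{tr}(A_j)\log\mu(\Omega_j)+\mu(\Omega).$$
The same formula holds for $Q$, since the mean of $\kappa_j$ is $\operatorname{tr}(A_j)$ under both laws. So (\ref{logarithm}) proves the inequality for the counts. Along an increasing sequence of partitions with diameters tending to zero, the counts generate the Borel $\sigma$-algebra of the space of finite configurations. Their relative entropies then increase to those in the statement.
\end{proof}

\subsection{Fischer's inequality for $\ell^q$ norms of minors}

For a complex $m\times k$ matrix $U$ and $q>0$, let
$$\Delta_q(U)=\sum_{\#S=k}|\det U_S|^q,$$
where $U_S$ is formed by the rows of $U$ with indices in $S$. The argument above does not need orthogonality, and it gives the following matrix inequality.

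\begin{proposition}\label{fischer}
Let $U$ and $U'$ be complex matrices with $m$ rows. Then, for $0<q\le2$,
$$\Delta_q([U,U'])\le\Delta_q(U)\,\Delta_q(U').$$
This fails for every $q>2$.
\end{proposition}

\begin{proof}
Let $v_1^*,\dots,v_m^*$ be the rows of $[U,U']$, let $A_j=v_jv_j^*$, and let $C_j$ be obtained from $A_j$ by deleting the off-diagonal blocks. As before, $C$ is the average of $A$ and a reflection of $A$. Proposition \ref{concavity}, with $\alpha=q/2$ and all weights equal to $1$, gives $\Phi(A)\le\Phi(C)$. By the Cauchy--Binet formula $\Phi(A)=\Delta_q([U,U'])$, and
$$\Phi(C)=\sum_\kappa(\kappa!)^{\alpha-1}\Bigl(\sum_{S+T=\kappa}|\det U_S|^2\,|\det U'_T|^2\Bigr)^\alpha\le\Delta_q(U)\,\Delta_q(U'),$$
because $(\kappa!)^{\alpha-1}\le 1$ and $t^\alpha$ is subadditive.

For $U=(1,1)^t$ and $U'=(1,-1)^t$ the inequality reads $2^q\le4$, which is false when $q>2$.
\end{proof}

\begin{remark}
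For $q=2$, Proposition \ref{fischer} is Fischer's inequality for Gram determinants, and averaging over a reflection is one of its classical proofs. For $q=1$ and real matrices, it says that the volume of a zonotope is at most the product of the volumes of two complementary orthogonal projections. For matrices whose columns together are orthonormal, the case $q=2$ is an equality, and the derivative in $q$ at that point is the subadditivity of the Shannon entropy.
\end{remark}

\end{document}
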